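\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[]{\bf Three-Loop Propagator and Boundary Renormalisation for a Scalar Field on a Spherical Cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Feynman rules for a self-interacting conformal scalar field with $N$ components on a spherical cap are put in exact form and carried to third order in the coupling. The three-loop correction to the propagator is shown to require a single vertex integral, which is elementary. The full propagator at the fixed point in $4-\ep$ dimensions follows through order $\ep^3$, for every opening angle and for both the Dirichlet and the conformal Robin condition. It determines the three-loop anomalous dimension of the boundary field. The surface exponents $\eta_\parallel$ of the ordinary and special transitions, known to order $\ep^2$ since 1980--81, are thereby extended to order $\ep^3$, as is the amplitude of the boundary-induced condensate. The calculation reproduces the bulk three-loop field anomalous dimension and agrees with the $1/N$ expansion.
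\end{abstract}

\maketitle

{\bf I. Introduction}\\

A boundary changes the ultraviolet behaviour of an interacting quantum field. The field acquires an anomalous dimension there which differs from the one in the interior. This effect enters the wave functionals of Euclidean quantum gravity and governs critical phenomena at surfaces. On a general manifold with boundary the scalar theory was renormalised at two loops by McAvity and Osborn \cite{MO1}. To make higher orders accessible, Tsoupros \cite{T} adapted Drummond's spherical formulation \cite{Dr} to a cap $C_n$ of the $n$-sphere by the method of images. The main result of \cite{T} is a set of Feynman rules, consisting of a truncated harmonic expansion of the image term and a reduction of the vertex integral to the boundary. They were applied to vacuum diagrams in \cite{T2}. The expansion is approximate, however, and the reduction needs a correction which is given below. Since finite parts of subdiagrams feed into the poles of higher orders, exact rules are indispensable.

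The most complete results have been obtained in the conformally equivalent half-space and hyperbolic space, in $n=4-\ep$ dimensions. The dimension of the boundary field was found at order $\ep^2$ in \cite{RG,DD1} for the Dirichlet condition (the ordinary transition) and in \cite{DD2} for the Neumann condition (the special transition). It is also known at order $1/N$ for all $n$ \cite{OO}. Bissi, Hansen and S\"oderberg \cite{BHS} obtained the whole propagator at order $\ep^2$ from the analytic bootstrap. They point out that at order $\ep^3$ their method needs infinitely many unknown anomalous dimensions and encounters operator mixing. Giombi and Khanchandani \cite{GK} recovered the order $\ep^2$ by applying the field equation at both ends of the propagator. Giombi and Sun \cite{GS} computed the Dirichlet free energy at four loops and the condensate at order $\ep^2$, and noted that infra-red divergences obstruct the Neumann case. To my knowledge the boundary dimension, the propagator and the condensate have not been obtained beyond order $\ep^2$ at finite $N$.

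The present work obtains all three at order $\ep^3$, for both boundary conditions. Section II gives the exact rules on the cap. Their ingredients are known, and they are derived here in the form needed. Section III contains the new calculation. It starts from the idea of \cite{GK} and shows that the fourth-order equation for the propagator still closes at three loops, if its mass parameter is tied to the exact boundary dimension. The only new source term is the vertex integral of Section II, so that neither operator mixing nor an infra-red regulator arises. The equation is then solved. The final results are displayed in Section IV.\\

{\bf II. Exact images and vertex integrals on the bounded manifold}\\

Let $C_n$ be the region $\theta\le\theta_0$ of the unit sphere in $\mathbb R^{n+1}$, with $0<\theta_0<\pi$, and put $\alpha=n/2-1$. The label $\chi=-1$ denotes the Dirichlet condition. The label $\chi=+1$ denotes the conformal Robin condition $(\partial_\theta+\alpha\cot\theta_0)\Phi=0$. For points $P_1,P_2$ of the cap define
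\begin{equation}
\sigma=\frac{\cos\theta-\cos\theta_0}{\sin\theta_0},\qquad x=\frac{|P_1-P_2|^2}{4\sigma_1\sigma_2}.
\end{equation}
The abbreviations
\begin{equation}
y=1+x,\quad w=xy,\quad s=x+y,\quad L=\ln\frac yx,\quad W=\ln w,\quad \ell=sL-2
\end{equation}
will be used throughout. With a prime for $d/dx$, they obey $w'=s$, $s^2=4w+1$, $L'=-1/w$ and $W'=s/w$.

Stereographic projection from a point of $\partial C_n$ maps the cap onto a half-space $z\geq0$ with metric $\Omega^2d{\bf r}^2$, and $|P_1-P_2|^2=\Omega_1\Omega_2|{\bf r}_1-{\bf r}_2|^2$. The function $\sigma$ is affine in $P$ and vanishes at the centre of projection, so $\sigma/\Omega$ is affine in ${\bf r}$. It vanishes on the boundary with unit gradient, whence $\sigma=\Omega z$ and $x=|{\bf r}_1-{\bf r}_2|^2/4z_1z_2$. In this flat frame the Robin condition becomes the Neumann condition and the image is a mirror image. Weyl covariance then gives the free propagator on the cap,
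\begin{equation}\label{D}
D(P_1,P_2)=\frac{\Gamma(\alpha)}{4\pi^{n/2}}\,\frac{x^{-\alpha}+\chi y^{-\alpha}}{(4\sigma_1\sigma_2)^{\alpha}}.
\end{equation}
The squared distance in the image term is thus $|P_1-P_2|^2+4\sigma_1\sigma_2$. This replaces the image term of \cite{T} and needs no truncation.

On functions of $x$ the wave operator $z^{\alpha+2}\Box z^{-\alpha}$ acts, at either point, as
\begin{equation}
\cD=w\,\partial_x^2+(\alpha+1)s\,\partial_x+\alpha(\alpha+1).
\end{equation}
In particular,
\begin{equation}\label{power}
\cD(x^py^q)=\Big[\frac{p(p+\alpha)}x-\frac{q(q+\alpha)}y+(p+q+\alpha)(p+q+\alpha+1)\Big]x^py^q .
\end{equation}
At $n=4$ the operator reduces to $\cD_0f=(wf)''$ and the numerator in \eqref{D} to $G_0=1/x+\chi/y$. Thus $G_0=1/w$ for $\chi=-1$ and $G_0=s/w$ for $\chi=+1$.

The vertex integral considered in \cite{T} is the overlap of two spherical harmonics. Write these as $Y_{lmj}=f_{lm}(\theta)\mathcal Y_{mj}$, with $\mathcal Y_{mj}$ real and orthonormal on $S^{n-1}$. Green's identity gives the classical formula
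\begin{equation}\label{overlap}
\int_{C_n}Y_{l_1m_1j_1}Y_{l_2m_2j_2}=\delta_{m_1m_2}\delta_{j_1j_2}\sin^{n-1}\!\theta_0\,
\frac{f_{l_1m_1}\partial_\theta f_{l_2m_1}-f_{l_2m_1}\partial_\theta f_{l_1m_1}}{(l_1-l_2)(l_1+l_2+n-1)}\bigg|_{\theta_0}.
\end{equation}
The solution $f_{lm}$ regular at the pole can be chosen analytic in $l$, so the case $l_1=l_2$ follows as a limit. Formula \eqref{overlap} corrects eq.~(15) of \cite{T}. For the zonal harmonics of degrees $0$ and $1$ on the hemisphere that equation gives zero, although the integrand is positive.

At three loops it is better to integrate the product of propagators directly. The integral required has a vertex $P$ joined to each of $P_1$ and $P_2$ by two lines. Remove balls of flat radius $\delta$ about $P_1$ and $P_2$. Then, as $\delta\to0$,
\begin{equation}\label{vertex}
\int_{C_4}\frac{d^4P}{16\pi^2\sigma^4}\,G_0(P_1,P)^2G_0(P,P_2)^2=B(x)+2G_0^2\ln\frac{4z_1z_2}{\delta^2},
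\end{equation}
where
\begin{equation}\label{B}
B=G_0^2W+\frac{2(1+\chi)W+2sL+4\chi}{w}-\frac{sL}{w^2}.
\end{equation}
The same integral underlies the order-$\ep$ correlator of $\Phi^2$ in \cite{MO2}.

To derive \eqref{B}, pass to the flat frame and split each factor as $G_0^2=(x^{-2}+y^{-2})+2\chi/w$. A direct term and its image combine into one integral over $\mathbb R^4$. The inversion $q\to q/|q|^2$ gives
\begin{align*}
\int\frac{d^4q}{\pi^2|q|^4|q-a|^4}&=\frac2{|a|^4}\ln\frac{|a|^2}{\delta^2},\\
\int\frac{d^4q}{\pi^2|q|^4|q-a|^2|q-b|^2}&=\frac1{|a|^2|b|^2}\Big[1+\ln\frac{|a|^2|b|^2}{\delta^2|a-b|^2}\Big].
\end{align*}
The second line uses the fact that the angular average of $|q-c|^{-2}$ is $1/\max(|q|^2,|c|^2)$. These integrals produce the logarithm in \eqref{vertex}, and they contribute
\[
\frac{2\ln x}{x^2}+\frac{2\ln y}{y^2}+\frac{4\chi(W+1)}w
\]
to $B$. The remaining contribution is $4f$, where $f$ is the convolution of $1/w$ with itself. For the measure in \eqref{vertex}, $1/w$ is the Dirichlet Green function of $-\cD_0$. Hence $(wf)''=-1/w$, with $f$ finite at $x=0$ and $xf\to0$ at infinity. The solution is $wf=y\ln y-x\ln x=\frac12(W+sL)$, and the sum of the contributions is \eqref{B}.\\

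{\bf III. The field equation and the propagator at three loops}\\

Let the field have $N$ components and the interaction $\frac14\lambda_0(\Phi^2)^2$ in $n=4-\ep$ dimensions. The renormalised coupling $u=\lambda/8\pi^2$ has a fixed point at $u=\ep/(N+8)+O(\ep^2)$. Bulk and boundary masses are tuned to zero, and the couplings of $\Phi^2$ to the curvatures take their conformal values. The calculation is perturbative. Besides the Feynman rules it uses the following standard properties of the fixed point \cite{MO2,Diehl}.

First, Weyl and conformal covariance give the full renormalised propagator the form
\begin{equation}\label{form}
\cG(P_1,P_2)={\rm const}\times(4\sigma_1\sigma_2)^{-\Delta}\,G(x),\qquad \Delta=\alpha+\gamma .
\end{equation}
The function $G$ is the same for all $\theta_0$, and may be computed in the flat frame.

Second, the operator product expansion gives
\begin{equation}\label{small}
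G=x^{-\Delta}+A\,x^{\kappa}+O(x)\quad(x\to0),\qquad \kappa=\tfrac12\Delta_{\Phi^2}-\Delta .
\end{equation}
The condensate amplitude $A$ is the one-point coefficient of $\Phi^2$ multiplied by the bulk coefficient of $\Phi^2$ in $\Phi\times\Phi$.

Third, the leading boundary operator is $\Phi$ for $\chi=+1$ and its normal derivative for $\chi=-1$. All other boundary primaries in the expansion of $\Phi$ have dimension at least $3+O(\ep)$. Since $\cD$ is even in $s$, descendants contribute in steps of $s^{-2}$, so
\begin{equation}\label{large}
G={\rm const}\times s^{-\hat\Delta}+O(s^{-3})\quad(x\to\infty),\qquad \hat\Delta=\alpha+\frac{1-\chi}2+\hat\gamma .
\end{equation}
Estimates in $x$ hold order by order in $\ep$, up to powers of $\ln x$, and may be differentiated.

The unknowns are $G$, $A$ and $\hat\gamma$. The exponents $\gamma$ and $\kappa$ belong to the theory without boundary and are known \cite{Kl,He}. With $\zeta_j=\zeta(j)$, and up to $O(\ep^4)$,
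\begin{equation}\label{bulk}
\begin{split}
\gamma&=\frac{N+2}{4(N+8)^2}\ep^2+\frac{(N+2)(272+56N-N^2)}{16(N+8)^4}\ep^3,\\
\kappa&=\frac{N+2}{2(N+8)}\ep+\frac{3(N+2)(N+3)}{(N+8)^3}\ep^2\\
&\quad+\frac{N+2}{8(N+8)^5}\big[1568+976N+202N^2-N^3-48(N+8)(5N+22)\zeta_3\big]\ep^3 .
\end{split}
\end{equation}
They satisfy
\begin{equation}\label{rel}
\kappa\big(\tfrac\ep2-\kappa\big)=\gamma\big(6-\tfrac{11}2\ep+2\kappa\big)+O(\ep^4),
\end{equation}
both sides being equal to $6\gamma\big[1-(\frac34+\frac1{N+8})\ep\big]$ at this order.

\medskip
The first step is an equation for $G$. In the flat frame write $\cG^{-1}=T+\Sigma$ with $T=-\Box+\tau$. Here $\tau$ is the one-loop tadpole and $\Sigma=O(u^2)$ is the rest of the renormalised self-energy. By \eqref{D}, $z^2\tau=\frac12\chi(N+2)u$ at lowest order, which is $\chi\kappa+O(\ep^2)$ at the fixed point. The identities $T\cG=1-\Sigma\cG$ and $T\cG T=T-\Sigma+\Sigma\cG\Sigma$ give, at distinct interior points,
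\begin{equation}\label{SD}
T_1\cG=O(u^2),\qquad T_1T_2\,\cG=-\Sigma+O(u^4).
\end{equation}
The left-hand sides are free of poles in $\ep$ at each order in $u$. At the fixed point the remainders are therefore $O(\ep^2)$ and $O(\ep^4)$.

Introduce the operator which annihilates the leading power in \eqref{large},
\begin{equation}
\cL=\cD-m^2,\qquad m^2=(\hat\Delta-\alpha)(\hat\Delta-\alpha-1)=\hat\gamma(\hat\gamma-\chi).
\end{equation}
The first relation in \eqref{SD} reads $(\cD-\chi\kappa)G=O(\ep^2)$. Comparison with \eqref{large} gives
\begin{equation}\label{one}
m^2=\chi\kappa+O(\ep^2),\qquad\hat\gamma=-\kappa+O(\ep^2),\qquad\cL G=O(\ep^2).
\end{equation}
Since $\gamma=O(\ep^2)$, it follows that $-z_i^{\Delta+2}T_iz_i^{-\Delta}=\cL_i+V_i$, where $V_i$ is a differential operator at $P_i$ with coefficients of order $\ep^2$. Operators at different points commute, and so
\begin{equation}\label{replace}
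(\cL_1+V_1)(\cL_2+V_2)G=\cL^2G+(V_1+V_2)\cL G+V_1V_2G=\cL^2G+O(\ep^4).
\end{equation}
This is why the two- and three-loop tadpoles need not be evaluated.

At distinct points only two skeleton diagrams contribute to $\Sigma$ through three loops:
\begin{equation}\label{Sigma}
-\Sigma=2(N+2)\lambda_0^2\Big[\cG^3-(N+8)\lambda_0\,D\int d^n{\bf r}\,D({\bf r}_1,{\bf r})^2D({\bf r},{\bf r}_2)^2\Big]+O(u^4).
\end{equation}
The integral converges at the boundary and at infinity for both values of $\chi$. The two small balls contribute a position-independent multiple of $D({\bf r}_1,{\bf r}_2)^2$. Its pole cancels against the coupling renormalisation, and its finite part changes only the overall constant in \eqref{Sigma}. The rest may be evaluated at $n=4$, where it is given by \eqref{vertex}, with coefficient $\frac12(N+8)u=\frac\ep2+O(\ep^2)$. Consequently $(z_1z_2)^{\Delta+2}\Sigma$ is a constant of order $\ep^2$ times
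\[
(z_1z_2)^{\ep}\Big[G^3-\frac\ep2G_0B-\ep\,G_0^3\ln z_1z_2\Big]+O(\ep^2).
\]
The dependence on $z_1z_2$ cancels, as \eqref{form} requires. The constant is fixed by the leading singularity. By \eqref{power}, $\cL^2G$ behaves as $\gamma(1+\gamma)\Delta(1+\Delta)x^{-\Delta-2}$. By \eqref{B}, $G^3-\frac\ep2G_0B$ behaves as $x^{-3\Delta}(1-\ep\ln x)$, which is $x^{-\Delta-2}$ to the order needed. The three-loop equation is therefore
\begin{equation}\label{master}
\cL^2G=\gamma\alpha\Big(2-\frac\ep2\Big)\Big[G^3-\frac\ep2\,G_0B\Big]+O(\ep^4).
\end{equation}

\medskip
To solve it, subtract a function with the exact leading power at both ends:
\begin{equation}\label{E}
G=E+R,\qquad E=x^{-\Delta}y^{k}+\chi\,y^{-\Delta}x^{k},\qquad k=\gamma-\hat\gamma .
\end{equation}
The function $E$ exponentiates the two-loop propagator of \cite{BHS}. It is $s^{k-\Delta}$ times an even ($\chi=+1$) or odd ($\chi=-1$) function of $1/s$. Hence $E$, and with it $R$, has the form \eqref{large}. By \eqref{small}, $R$ has no $1/x$ singularity.

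These conditions determine $R$ at its lowest non-vanishing order. Suppose that $\cD_0^2R=J$ at that order. The function $\psi=w\cD_0R$ vanishes at infinity and satisfies $\psi''=J$, which fixes it. The only solutions of $\cD_0R=0$ of the form \eqref{large} are the multiples of $G_0$. Therefore
\begin{equation}\label{R}
R=\frac{\rho(x)}w-\rho(0)\,G_0,\qquad \rho(x)=\int_x^\infty\frac{(t-x)\,\psi(t)}{t(1+t)}\,dt .
\end{equation}
In particular $J=0$ implies $R=0$.

Put $\omega=\frac12(1-\Delta-k)$ and $\mu=k+\omega$. By \eqref{one}, $k=\kappa$ and $\ep=2\kappa+4\omega$ at first order. Then $E=w^\mu(e^{-\omega L}/x+\chi e^{\omega L}/y)$, and \eqref{power} gives exactly
\begin{equation}\label{LEexact}
w^{-\mu}\cL E=\Big(\frac{\gamma\Delta}x-\frac{b_1}y+b_2\Big)\frac{e^{-\omega L}}x
+\chi\Big(\frac{b_1}x-\frac{\gamma\Delta}y+b_2\Big)\frac{e^{\omega L}}y,
\end{equation}
with $b_1=k(k+\alpha)$ and $b_2=(1-\chi)(k-\gamma)$. For $\chi=-1$ one has the identity $b_2-2b_1+2\gamma\Delta=2b_2\omega$. Using a subscript for the sign of $\chi$, and dropping $O(\ep^4)$,
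\begin{equation}\label{LE}
\begin{split}
w^{-\mu}\cL E_-&=\gamma\alpha\,\frac{1-\omega sL}{w^2}-b_2\omega\,\frac\ell w,\\
w^{-\mu}\cL E_+&=\gamma\alpha\,\frac{s-\omega L}{w^2}+2(b_1-\gamma)\omega\,\frac Lw .
\end{split}
\end{equation}
At lowest order \eqref{rel} gives $2\kappa\omega=6\gamma$. Thus $\cL E=\gamma h+O(\ep^3)$, where
\[
h_-=\frac1{w^2}-\frac{6\ell}w,\qquad h_+=\frac s{w^2}+\frac{6L}w .
\]
From $\ell''=1/w^2$ and $L''=s/w^2$ one finds $\cD_0h=2G_0^3$ in both cases. So $E$ solves \eqref{master} through order $\ep^2$, and $R=O(\ep^3)$.

Comparison of \eqref{E} with \eqref{small} requires
\begin{equation}\label{match}
A\,x^\kappa=k\,x^{\ep/2-\gamma}+\chi\,x^k+R+O(x).
\end{equation}
Through order $\ep^2$ the constant and the coefficient of $\ln x$ give $A=\chi+k$ and $A\kappa=k(\chi+\ep/2)$. With \eqref{rel} this yields
\begin{equation}\label{two}
k=\kappa-6\chi\gamma+O(\ep^3).
\end{equation}
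These are the two-loop values of $\hat\gamma$ and $A$ found in \cite{RG,DD1,DD2,BHS}.

\medskip
The third order can now be computed. Equations \eqref{rel} and \eqref{two} give the coefficients in \eqref{LE} through order $\ep^3$:
\[
b_2\omega=\gamma\alpha(6-10\kappa)\quad(\chi=-1),\qquad 2(b_1-\gamma)\omega=\gamma\alpha(6+2\kappa-36\omega)\quad(\chi=+1).
\]
The second application of $\cL$ uses
\[
w^{-\mu}\cL\,w^{\mu}=\cD_0+\kappa(s\partial_x+3-\chi)+\frac{\kappa+\omega}w+O(\ep^2)
\]
and the derivatives
\begin{align*}
\Big(\frac{sL}w\Big)''&=\frac{7+2\ell}{w^3}+\frac{12+2\ell}{w^2},&
(s\partial_x+4)h_-&=-\frac2{w^3}+\frac{2+6\ell}{w^2}-\frac{12\ell}w,\\
\Big(\frac Lw\Big)''&=\frac{3s+2L}{w^3}+\frac{6L}{w^2},&
(s\partial_x+2)h_+&=-\frac{2s}{w^3}-\frac{10s+6L}{w^2}-\frac{12L}w .
\end{align*}
The outcome, up to $O(\ep^2)$, is
\begin{align*}
\frac{\cL^2E_-}{\gamma\alpha w^\mu}&=2G_0^3-\frac{\kappa+6\omega+2\omega\ell}{w^3}+\frac{12\kappa-12\omega-8\omega\ell}{w^2}-\frac{12\kappa\ell}w,\\
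\frac{\cL^2E_+}{\gamma\alpha w^\mu}&=2G_0^3-\frac{(\kappa+2\omega)s+2\omega L}{w^3}-\frac{(8\kappa+36\omega)s}{w^2}-\frac{12\kappa L}w .
\end{align*}
On the right of \eqref{master} it suffices to insert $G=w^\mu[G_0-\omega L(1/x-\chi/y)]$ and \eqref{B}. To the same accuracy,
\begin{align*}
\frac{\cL^2G_-}{\gamma\alpha w^\mu}&=2G_0^3+\frac{3\kappa-6\omega+2\kappa W+2(\kappa-\omega)\ell}{w^3}-\frac{4(\kappa+2\omega)\ell}{w^2},\\
\frac{\cL^2G_+}{\gamma\alpha w^\mu}&=2G_0^3+\frac{2\kappa sW+2(\kappa-\omega)L-(\kappa+2\omega)s}{w^3}\\
&\qquad+\frac{(4\kappa-16\omega)L-16\omega sW-12(\kappa+2\omega)s}{w^2}-\frac{16(\kappa+2\omega)L}w .
\end{align*}
Subtraction gives $\cD_0^2R=J$ at order $\ep^3$, with
\begin{align*}
\frac{J_-}\gamma&=\kappa\Big[\frac{2(W+sL)}{w^3}-\frac{4\ell+12}{w^2}+\frac{12\ell}w\Big]+\frac{12\omega}{w^2},\\
\frac{J_+}\gamma&=\kappa\Big[\frac{2(sW+L)}{w^3}+\frac{4L-4s}{w^2}-\frac{4L}w\Big]+\omega\Big[\frac{12s-16sW-16L}{w^2}-\frac{32L}w\Big].
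\end{align*}

Two integrations require the functions
\[
U=\int_x^\infty\frac{sL}w\,dx={\rm Li}_2(1/y)-{\rm Li}_2(-1/x),\qquad \Lambda=WL+2U .
\]
The solutions of $\psi''=J$ which vanish at infinity are
\begin{equation}\label{psi}
\begin{split}
\psi_-&=\gamma\kappa\Big[\frac{W+sL}w-6W\ell-12(sU-4)+10\ell\Big]+12\gamma\omega\,\ell,\\
\psi_+&=\gamma\kappa\Big[\frac{sW+L}w+2L-2\Lambda\Big]+\gamma\omega\,(12L-16\Lambda).
\end{split}
\end{equation}
This is verified from the limit $sU\to4$ at infinity and from
\begin{gather*}
\Big(\frac{W+sL}w\Big)''=\frac{2(W+sL)}{w^3}+\frac{6W+2\ell+2}{w^2},\qquad (W\ell)''=\frac{W-\ell-2}{w^2}+\frac{2\ell}w,\\
\Big(\frac{sW+L}w\Big)''=\frac{2(sW+L)}{w^3}+\frac{2sW+6L-6s}{w^2},\\
(sU)''=\frac{\ell+3}{w^2}-\frac{2\ell}w,\qquad\Lambda''=\frac{sW+L}{w^2}+\frac{2L}w .
\end{gather*}

It remains to impose \eqref{match}. Let $X=\ln x$. As $x\to0$,
\[
L\simeq-X,\quad W\simeq X,\quad U\simeq\frac{X^2}2+2\zeta_2,\quad\frac{W+sL}w\simeq2-2X,\quad\frac{sW+L}w\simeq2+2X .
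\]
Hence $\psi=\gamma[c-12\omega(X+1)]+O(x)$, where
\begin{equation}\label{c}
c_-=(30-24\zeta_2)\kappa-12\omega,\qquad c_+=(2-8\zeta_2)\kappa+(12-64\zeta_2)\omega .
\end{equation}
Write $\langle g\rangle$ for the constant term in the small-$x$ expansion of $\int_x^\infty g\,dx/w$. Then \eqref{R} gives
\begin{equation}\label{Rsmall}
R=\gamma\,(r+cX-6\omega X^2)+O(x),\qquad \gamma r=-\langle\psi\rangle-\gamma c-(1+\chi)\rho(0).
\end{equation}
The coefficients of $X^0$, $X$ and $X^2$ in \eqref{match} are, through order $\ep^3$,
\begin{equation}\label{three}
A=\chi+k+\gamma r,\qquad A\kappa=k\big(\chi+\tfrac\ep2-\gamma\big)+\gamma c,\qquad A\kappa^2=\tfrac14k\ep^2+\chi k^2-12\gamma\omega .
\end{equation}
The coefficients of $X^3$ agree because $k=\kappa+O(\ep^2)$. Eliminating $A$ from the first two equations, and using \eqref{rel} and \eqref{two}, gives
\[
\chi(\kappa-k)=k\big(\tfrac\ep2-\kappa-\gamma\big)+\gamma c=\gamma\big(6-\tfrac{11}2\ep+\kappa-12\chi\omega+c\big).
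\]
Since $\hat\gamma=\gamma-k$, the boundary anomalous dimensions are
\begin{equation}\label{main}
\begin{split}
\hat\gamma_-&=-\kappa-\gamma\Big[5-\frac{11}2\ep+(31-4\pi^2)\kappa\Big]+O(\ep^4),\\
\hat\gamma_+&=-\kappa+\gamma\Big[7-\Big(\frac{11}2+\frac{8\pi^2}3\Big)\ep+(3+4\pi^2)\kappa\Big]+O(\ep^4).
\end{split}
\end{equation}

The amplitude $A$ needs the constant $r$ as well. In the variable $L$ one has $dx/w=-dL$, $s=\coth(L/2)$, $\ln y=-\ln(1-e^{-L})$ and $W=2\ln y-L$. Expansion in $e^{-L}$, with Euler's sum $\sum_{i,j\geq1}i^{-1}(i+j)^{-2}=\zeta_3$, gives
\[
\langle L\rangle=0,\qquad\langle\ell\rangle=2\zeta_2,\qquad\langle(W+sL)/w\rangle=2-4\zeta_2,\qquad\langle sLW\rangle=2\zeta_3 .
\]
Differentiation also shows that
\[
\int_x^\infty\frac{W\ell+2sU-8}w\,dx=3\int_x^\infty\frac{sLW}w\,dx-2WU-2WL-2U-8L,
\]
whose constant term is $6\zeta_3-4\zeta_2$. Therefore
\[
\langle\psi_-\rangle/\gamma=(2+40\zeta_2-36\zeta_3)\kappa+24\zeta_2\omega .
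\]
For $\chi=+1$ write $\psi_+/\gamma=\kappa w\Lambda''+12\omega L-(2\kappa+16\omega)\Lambda$. Here $\Lambda(0)=4\zeta_2$ and $\Lambda'=-2L/y-2(\ln y)/w$. Integration by parts gives
\[
\langle\Lambda\rangle=\int_0^\infty L\Lambda'\,dx=-6\zeta_3,\qquad\int_0^\infty\frac\Lambda y\,dx=-\int_0^\infty\Lambda'\ln y\,dx=6\zeta_3 .
\]
Together with $\int_0^\infty L\,dx/y=\zeta_2$ these yield
\[
\langle\psi_+\rangle/\gamma=2\kappa+12(\kappa+8\omega)\zeta_3,\qquad\rho_+(0)/\gamma=(4\kappa+12\omega)\zeta_2-12(\kappa+8\omega)\zeta_3 .
\]
By \eqref{c} and \eqref{Rsmall}, finally,
\begin{equation}\label{r}
\begin{split}
r_-&=(36\zeta_3-16\zeta_2-32)\kappa+(12-24\zeta_2)\omega,\\
r_+&=(12\zeta_3-4)\kappa+(96\zeta_3+40\zeta_2-12)\omega .
\end{split}
\end{equation}

\medskip
Two independent checks are available at the new order. The first is the third equation in \eqref{three}, which has not been used. By \eqref{two} it reduces to $\kappa(\ep^2/4-\kappa^2)=12\gamma(\kappa+\omega)$, which holds by \eqref{rel}. Any change in the $\ep^3$ term of \eqref{rel} would add a multiple of $\ell$ or $L$ to $\psi$, alter the coefficient of $X^2$ in \eqref{Rsmall}, and spoil this agreement. The calculation thus reproduces the bulk three-loop value of $\gamma$, for every $N$ and separately for each boundary condition.

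The second check is the $1/N$ expansion. The results of Ohno and Okabe \cite{OO} (see also \cite{GK}) are, up to $O(1/N^2)$,
\begin{align*}
\hat\Delta_-&=n-2+\frac1N\,\frac{(4-n)\Gamma(2n-3)}{n\,\Gamma(n-2)\Gamma(n-1)},\\
\hat\Delta_+&=n-3+\frac1N\,\frac{2(4-n)}{\Gamma(n-3)}\Big[\frac{(6-n)\Gamma(2n-6)}{n\,\Gamma(n-3)}+\frac1{\Gamma(5-n)}\Big].
\end{align*}
Through order $\ep^3$ the two coefficients of $1/N$ are
\[
3\ep-\frac{17}4\ep^2+\Big(\frac{\pi^2}2-\frac{33}{16}\Big)\ep^3,\qquad 3\ep-\frac54\ep^2-\Big(\frac{\pi^2}6+\frac{21}{16}\Big)\ep^3 .
\]
At large $N$, \eqref{bulk} gives $\gamma=(\ep^2/4-\ep^3/16)/N$ and $\kappa=\ep/2-(3\ep-3\ep^2+\ep^3/8)/N$. Substitution in \eqref{main} reproduces both series, including the terms in $\pi^2$.\\

{\bf IV. Conclusions}\\

With the exact image term, the three-loop propagator on the cap has been reduced to one elementary vertex integral and one ordinary differential equation. For every opening angle the propagator at the fixed point is \eqref{form}, with
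\begin{equation}
G=\frac{y^{\gamma-\hat\gamma}}{x^{\Delta}}+\chi\,\frac{x^{\gamma-\hat\gamma}}{y^{\Delta}}
+\frac1w\int_x^\infty\frac{(t-x)\psi(t)}{t(1+t)}\,dt-G_0\int_0^\infty\frac{\psi(t)}{1+t}\,dt+O(\ep^4),
\end{equation}
where $\psi$ is given by \eqref{psi} and $\hat\gamma$ by \eqref{main}. By \eqref{three} and \eqref{r} the condensate amplitudes are
\begin{equation}
\begin{split}
A_-&=-1+\kappa+\gamma\big[6-(\tfrac52+6\zeta_2)\ep-(7+28\zeta_2-36\zeta_3)\kappa\big]+O(\ep^4),\\
A_+&=1+\kappa-\gamma\big[6-(\tfrac52+26\zeta_2+24\zeta_3)\ep+(1+44\zeta_2+36\zeta_3)\kappa\big]+O(\ep^4).
\end{split}
\end{equation}

The surface exponent $\eta_\parallel=2\hat\Delta-n+2$ follows on inserting \eqref{bulk} in \eqref{main}. Up to $O(\ep^4)$,
\begin{align}
\eta_\parallel^{\rm ord}={}&2-\frac{N+2}{N+8}\ep-\frac{(N+2)(17N+76)}{2(N+8)^3}\ep^2\notag\\
&+(N+2)\Big[\frac{12(5N+22)\zeta_3}{(N+8)^4}+\frac{(N+2)\pi^2}{(N+8)^3}\notag\\
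&\hspace{3.2cm}-\frac{33N^3+1232N^2+7280N+10688}{8(N+8)^5}\Big]\ep^3,\\
\eta_\parallel^{\rm sp}={}&-\frac{N+2}{N+8}\ep-\frac{5(N+2)(N-4)}{2(N+8)^3}\ep^2\notag\\
&+(N+2)\Big[\frac{12(5N+22)\zeta_3}{(N+8)^4}-\frac{(N+26)\pi^2}{3(N+8)^3}\notag\\
&\hspace{3.2cm}-\frac{21N^3+488N^2+560N-1600}{8(N+8)^5}\Big]\ep^3 .
\end{align}
For a single field these read
\[
\eta_\parallel^{\rm ord}\simeq2-\frac\ep3-\frac{31}{162}\ep^2+0.1778\,\ep^3,\qquad
\eta_\parallel^{\rm sp}\simeq-\frac\ep3+\frac5{162}\ep^2-0.1841\,\ep^3 .
\]

The result also applies away from the fixed point, and in particular on $C_4$. In minimal subtraction the anomalous dimensions are series in $u$ with coefficients independent of $\ep$, so their fixed-point values determine them. In that scheme \cite{Kl}, through order $u^3$,
\[
\frac\gamma{N+2}=\frac{u^2}4-\frac{N+8}{16}u^3,\qquad\frac\kappa{N+2}=\frac u2-\frac32u^2+\frac{31N+230}{16}u^3 .
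\]
Substituting these and $\ep=(N+8)u+O(u^2)$ in \eqref{main} gives the three-loop renormalisation-group functions of the boundary field,
\begin{equation}
\begin{split}
\frac{\hat\gamma_-(u)}{N+2}&=-\frac u2+\frac{u^2}4+\Big[\frac{(N+2)\pi^2}2-\frac{33N+69}8\Big]u^3+O(u^4),\\
\frac{\hat\gamma_+(u)}{N+2}&=-\frac u2+\frac{13u^2}4-\Big[\frac{(N+26)\pi^2}6+\frac{27N+225}8\Big]u^3+O(u^4).
\end{split}
\end{equation}
The corresponding counterterms are local and dimensionless, so they do not depend on the curvature of the manifold or of its boundary. The counterterms which do depend on curvature, and the crossover exponent of the special transition, require other correlation functions and have not been computed here.

\end{document}
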